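# Far outside the box: number fluctuations and the limits of factorization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Villamaina and Trizac studied the variance of the number of particles in a square that is larger than the periodic simulation box and aligned with it. They found that it factorizes into the bulk compressibility and a geometric term. We obtain this variance for control volumes of any shape and size, in any dimension $d$, with a relative error $O(N^{-2})$ that is uniform in the control volume. The derivation is rigorous for finite range repulsive fluids with strong spatial mixing. For aligned cubes it gives a closed formula that includes all microscopic corrections. For a randomly oriented cube of side $l$, we show that factorization holds up to $l^{d-1}\sigma\sim L^d$, where $L$ is the box size and $\sigma$ the interaction range, and that it fails beyond. The apparent compressibility is then spread between its bulk and ideal gas values, according to an explicit generalized arcsine law.

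## I. Context and motivation

The relation of Ornstein and Zernike [1] between fluctuations and compressibility underlies a common numerical measurement. One places $N$ particles in a periodic box of side $L$, counts the number $N_{\mathcal D}$ of particles and images in a control volume $\mathcal D$, and forms

$$\frac{\chi_L(\mathcal D)}{\chi_\infty^{ig}}=\frac{V(N_{\mathcal D})}{\langle N_{\mathcal D}\rangle}.\tag{1}$$

Here $V$ is the variance and $\chi^{ig}_\infty$ the ideal gas compressibility. The target is $\chi_\infty/\chi_\infty^{ig}=S(0)$, where $S(k)=1+\rho\int h(r)e^{-ik\cdot r}dr$ is the bulk structure factor at density $\rho$, and $h=g-1$ the total correlation function.

Villamaina and Trizac [2] pointed out that $\mathcal D$ may exceed the box. For an aligned square of side $l=\lambda L$, their result can be written

$$\frac{V(N_{\mathcal D})}{N}\simeq S(0)\,q\,(2\lambda^2+q),\qquad q=\frac bL\Big(1-\frac bL\Big),\tag{2}$$

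with $b$ the distance from $l$ to the nearest multiple of $L$. They also gave a scaling argument for $\chi_L\propto\lambda^{d-2}$ in dimension $d$. Equation (2) expresses a factorization property,

$$\mathcal R(\mathcal D)\equiv\frac{V(N_{\mathcal D})}{V^{ig}(N_{\mathcal D})}\simeq S(0),\tag{3}$$

where $V^{ig}$ refers to an ideal gas in the same geometry. Their argument neglects microscopic layers, and is supported by simulations rather than by an error bound.

For volumes inside the box, periodicity and surface corrections have been studied in detail [3–5]. Sevilla and Cortes-Huerto [6] combined them in Fourier space, using an approximate pair function. The $1/N$ correction to that function goes back to Lebowitz and Percus [7], and canonical correlations have been controlled rigorously within the range of the cluster expansion [8]. Volumes larger than the cell have been analyzed for perfect lattices by Kim and Torquato [9], who stressed the role of orientation.

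How accurate is Eq. (3), and how far outside the box does it hold? Section II gives the estimate of the structure factor on which our answer rests. Section III turns it into a formula for arbitrary $\mathcal D$, made explicit for aligned cubes. Section IV treats cubes of generic orientation, and finds both the size at which Eq. (3) fails and the law that replaces it. To our knowledge, the uniform error bounds and this law are new. Technical proofs are in the appendices.

## II. The structure factor in the box

We work in the canonical ensemble, with an isotropic pair potential $\phi\ge0$ (in thermal units) that vanishes beyond the distance $\sigma$. We set $\sigma=1$. For hard spheres, positions have the same distribution in the microcanonical ensemble.

Let $\Xi[z]$ be the grand partition function for an activity profile $z(r)$. Let $z_v=z\,e^{-\phi(\cdot-v)}$ be the profile seen when a particle is frozen at $v$, and let $Q(v|z)=\Xi[z_v]/\Xi[z]$ be the insertion probability. We make a single assumption. For some $z_*>0$, any two profiles $0\le z,z'\le z_*$ of bounded support in $\mathbb R^d$ that coincide within a distance $\ell$ of $v$ obey

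$$|Q(v|z)-Q(v|z')|\le Ce^{-c\ell}.\tag{4}$$

This is a consequence of strong spatial mixing [10]. Göbel et al. [11, Theorem 1.7] proved that property whenever

$$z_*\,\sup_k\int(e^{-\phi(r)}-1)\,e^{-ik\cdot r}dr<1 .$$

Our results are therefore unconditional in this range. It includes $\pi z_*\le7.55$ for hard disks and $\frac43\pi z_*\le11.6$ for hard spheres, whereas the activity expansion diverges once these combinations exceed 1.

We fix a density $0<\rho<\rho(z_*)$ and let $N=\rho L^d$ grow. The positive constants $c,C$ may change from line to line, but never depend on $L$ or $\mathcal D$.

The allowed wave vectors are $k_n=2\pi n/L$ with $n\in\mathbb Z^d$. Define $\tilde\rho(k)=\sum_je^{-ik\cdot r_j}$ and $S_L(k)=\langle|\tilde\rho(k)|^2\rangle/N$. Appendices A and B prove that, uniformly in $n\ne0$,

$$S_L(k_n)=\mathcal L S(k_n)+O(N^{-2}),\qquad c\le S(k_n)\le C,\tag{5}$$

where

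$$\mathcal LF=F-\frac{\rho S(0)}{2N}\,\frac{\partial^2(\rho F)}{\partial\rho^2}\tag{6}$$

is the correction of Ref. [7]. They also show that $h$ and its density derivatives decay exponentially. Uniformity in $n$ is essential, because the modes that matter outside the box can have any wavelength.

## III. Fluctuations outside the box

### A. Arbitrary control volumes

Let $\mathcal D$ be any bounded measurable set, and let $\mathcal M(r)$ be the number of periodic images of $r$ that lie in $\mathcal D$. Then $N_{\mathcal D}=\sum_j\mathcal M(r_j)$. We expand $\mathcal M$ in a Fourier series. Distinct modes are uncorrelated by translation invariance, which gives the standard representation [9,12]

$$V(N_{\mathcal D})=N\sum_{n\ne0}w_nS_L(k_n),\qquad w_n=\Big|\frac1{L^d}\int_{\mathcal D}e^{-ik_n\cdot r}dr\Big|^2.\tag{7}$$

For the ideal gas, $V^{ig}=N\sum_{n\neq0}w_n$. The weights are nonnegative and $S$ is bounded below, so the error in Eq. (5) becomes a relative error:

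$$V(N_{\mathcal D})=\big[1+O(N^{-2})\big]\,N\sum_{n\ne0}w_n\,\mathcal LS(k_n).\tag{8}$$

This holds uniformly over all $\mathcal D$, however large, thin or irregular. Whenever $V^{ig}\ne0$, it implies

$$\mathcal R(\mathcal D)=\frac{\sum_{n\ne0}w_nS(k_n)}{\sum_{n\ne0}w_n}+O(N^{-1}).\tag{9}$$

If $\mathcal D$ is a fixed shape scaled with $L$, the $w_n$ do not depend on $L$, and dominated convergence gives $\mathcal R\to S(0)$. Equation (3) thus holds for every such shape. A failure requires that weight escape to microscopic wavelengths.

### B. Aligned cubes

Introduce the overlap function

$$A(r)=\sum_nw_ne^{ik_n\cdot r}=L^{-d}\int_{\rm box}\mathcal M(x)\mathcal M(x+r)\,dx .$$

The definition of $S$ gives

$$\sum_{n\ne0}w_nS(k_n)=S(0)\,[A(0)-w_0]-\rho\int h(r)\,[A(0)-A(r)]\,dr.\tag{10}$$

For an aligned cube, $\mathcal M$ is a product of $d$ factors. Each factor is the integer part of $\lambda$ plus the indicator of an arc of length $b$ or $L-b$. Hence $w_0=\lambda^{2d}$ and, when all $|r_i|\le L/2$,

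$$A(r)=\prod_{i=1}^d\Big(a-\frac{\min(|r_i|,b)}L\Big),\qquad a=\lambda^2+q.\tag{11}$$

We may use Eq. (11) for all $r$ in Eq. (10). Indeed, both the true $A(0)-A(r)$ and its replacement lie between $0$ and $2V^{ig}/N$, while $h$ and its density derivatives decay exponentially. The relative error is therefore $O(e^{-cL})$. Expanding the product yields

$$\frac{V(N_{\mathcal D})}N=\big[1+O(N^{-2})\big]\;\mathcal L\Big\{S(0)\,(a^d-\lambda^{2d})+\sum_{j=1}^d\binom dj\frac{a^{d-j}}{(-L)^j}\,I_j(b)\Big\},\tag{12}$$

$$I_j(b)=\rho\int h(r)\prod_{i=1}^j\min(|r_i|,b)\,dr .$$

The derivatives in $\mathcal L$ are taken at fixed geometry. Equation (12) is valid for every $l>0$ and every $d$.

The factor $a^d-\lambda^{2d}$ is the number variance of a cubic lattice [9]. For $d=2$ it equals $q(2\lambda^2+q)$, so the first term is Eq. (2). At large $\lambda$ it behaves as $dq\lambda^{2d-2}$, which proves the scaling $\chi_L\propto\lambda^{d-2}$ and fixes its amplitude.

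The other terms come from faces, edges and corners. Since $a^d-\lambda^{2d}\ge a^{d-1}q$ and $a\ge q\ge b/2L$, the $j$th term has relative size $O(b^{-j})$. Unless $I_1$ vanishes, Eq. (2) thus has a relative error of order $1/b$, which is at best $N^{-1/d}$. For $b\ll1\ll l$ we have $I_1\simeq b\,[S(0)-1]$, and Eq. (12) gives $\mathcal R\simeq1$. The formula therefore describes the whole crossover to ideal gas behavior near each commensurate size.

### C. Spheres

Large size alone does not destroy factorization. For a sphere of radius $\lambda L$,

$$w_n=\lambda^d|n|^{-d}J_{d/2}^2(2\pi\lambda|n|)\le C\lambda^{d-1}|n|^{-d-1}.$$

At large $\lambda$, the Bessel function oscillates as $\cos[2\pi\lambda|n|-(d+1)\pi/4]$. As noted in Ref. [13], these cosines cannot vanish together for $|n|=1$ and $|n|=2$ unless $d\equiv1 \pmod 4$. In all other dimensions, $\sum_{n\ne0}w_n\ge c\lambda^{d-1}$ for $\lambda$ above some constant. Inserting $|S(k)-S(0)|\le C\min(k^2,1)$ in Eq. (9) then gives $\mathcal R=S(0)+O(1/L)$, however large the sphere.

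## IV. Tilted cubes

### A. The breakdown of factorization

Let $d\ge2$ and fix $\gamma>0$. We take a cube of side $l=\lambda L$, with a uniformly random orientation and with $\lambda$ uniform in $[L^\gamma,2L^\gamma]$. The thermal variance is computed for a fixed cube, and we ask how it is distributed over the choice of cube. Define

$$p=\sum_{j=0}^d(-1)^j\binom dj\Big(1-j\,\frac{1+\gamma}{d\gamma}\Big)_+^{d-1},\qquad x_+=\max(x,0).\tag{13}$$

We shall prove that, as $L\to\infty$,

$$\frac{V(N_{\mathcal D})}{N(\ln\lambda)^{2d-2}}\;\longrightarrow\;c_d\Big[S(0)\,\frac{p^2}{\xi_1^2}+\frac{(1-p)^2}{\xi_2^2}\Big]\tag{14}$$

in distribution. Here $\xi_1,\xi_2$ are independent standard Gaussian variables, and $c_d>0$ depends only on $d$. The convergence holds jointly with that of $V^{ig}$, for which $S(0)$ is replaced by 1.

The ratio $\xi_1/\xi_2$ is a Cauchy variable. It follows that

$$\mathcal R\longrightarrow S(0)+[1-S(0)]\,X,\qquad \mathrm{Prob}(X\le x)=\frac2\pi\arctan\Big(\frac p{1-p}\sqrt{\frac x{1-x}}\Big),\tag{15}$$

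with $X=0$ if $p=1$. This is Lamperti's generalized arcsine law [14], of mean $1-p$.

Equation (13) gives $p=1$ exactly when $\gamma\le1/(d-1)$. The boundary is $l^{d-1}\sigma\sim L^d$, where a microscopic layer around the cube has the volume of the box.

- Up to that size, $\mathcal R\to S(0)$ in probability.
- For any larger exponent, Eq. (3) fails unless $S(0)=1$, and $\mathcal R$ does not concentrate on any value.

In two dimensions, $p=\min(1,1/\gamma)$. In three dimensions the threshold is $l\sim L^{3/2}$, with $p=1-(2\gamma-1)^2/3\gamma^2$ for $\frac12\le\gamma\le2$ and $p=\gamma^{-2}$ beyond.

The law $\chi_L\propto\lambda^{d-2}$ also turns out to be an effect of alignment. For a typical orientation, Eq. (14) replaces it by $\lambda^{-d}(\ln\lambda)^{2d-2}$.

Logarithmic bounds on lattice point counts in almost every rotated polyhedron are due to Skriganov [15]. The reduction to a Poisson process of small denominators used below follows Dolgopyat and Fayad [16]; see also Trevisan [17] for planar lattices. Borda [18] obtained a Lévy law for a related mean square discrepancy in the plane. Here we need the Poisson property when only the orientation is random, in any dimension, and we combine it with the fluid structure through Eq. (5).

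### B. From small denominators...

For $\mathcal D=\Omega^{-1}[0,l]^d$, with $\Omega$ a rotation,

$$w_n=\prod_{i=1}^d\frac{\sin^2(\pi\lambda u_i)}{\pi^2u_i^2},\qquad u=\Omega n.\tag{16}$$

Put $T=\ln L$, and describe $u$ by

$$t=T^{d-1}|u_1\cdots u_d|,\qquad y_i=\frac1T\ln\frac{|u_i|}{|u_1\cdots u_d|^{1/d}},\qquad\sum_iy_i=0.\tag{17}$$

Lebesgue measure $du$ is mapped onto $2^d\,dy\,dt$, where $dy=dy_1\cdots dy_{d-1}$.

We group the modes into lines through the origin. Each line is generated by a primitive vector $n$ (one with coprime coordinates), defined up to sign. Its total weight is

$$\sum_{m\ne0}w_{mn}=T^{2d-2}\,\frac{G(\lambda u)}{t^2},\qquad G(x)=\frac2{\pi^{2d}}\sum_{m\ge1}\frac1{m^{2d}}\prod_i\sin^2(\pi mx_i).\tag{18}$$

For $d=2$, a quarter turn pairs lines of equal weight and wave number. We then keep only those with $y_1>y_2$, and count them twice.

Two facts are proved in the appendices. First (Appendix C), the points $(y,t)$ of all lines converge to a Poisson process of intensity

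$$\nu=\frac{2^{d-1}}{\zeta(d)}\,dy\,dt,\tag{19}$$

where $\zeta$ is the Riemann function.

Second (Appendix D), only the simplex $\Sigma=\{y:\min_iy_i>-\gamma\}$ matters. Consider the total weight of the lines outside a compact set $\mathcal K\subset\Sigma\times(0,\infty)$, divided by $T^{2d-2}$. It tends to zero in probability when $T\to\infty$ and then $\mathcal K$ exhausts $\Sigma\times(0,\infty)$ up to a null set. Since $S_L$ is bounded, these lines are also negligible in Eq. (7).

### C. ...to the limit law

Choose $\mathcal K$ away from the surfaces $y_i=y_j$ and $\max_iy_i=1$. It contains a number of points that stays bounded in probability, and each has $|u_i|=L^{y_i+o(1)}$.

In the Poisson limit, all the $y_i$ of all these points are distinct and exceed $-\gamma$. Any fixed nontrivial integer combination $\omega$ of their coordinates $u_i$ is then dominated by a single term, so that $L^\gamma|\omega|\to\infty$. The average of $e^{2\pi i\lambda\omega}$ over $\lambda$ is $O(1/L^\gamma|\omega|)$, and tends to zero. The phases $\lambda u_i$ modulo 1 therefore become uniform, mutually independent, and independent of the points.

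The mode $mn$ has wave number $|m|L^{\max_iy_i-1+o(1)}$. By Eq. (5), $S_L$ tends to $S(0)$ on this mode if $\max_iy_i<1$. If $\max_iy_i>1$, it tends to 1 by the Riemann–Lebesgue lemma. The factor $m^{-2d}$ allows these limits to be taken term by term.

Thus $V/(NT^{2d-2})$ converges to $S(0)Y_<+Y_>$, and $V^{ig}/(NT^{2d-2})$ converges jointly to $Y_<+Y_>$. Here $Y_<$ and $Y_>$ are the sums of $G/t^2$ over the Poisson points in the parts $\Sigma_<$ and $\Sigma_>$ of $\Sigma$ where $\max_iy_i$ is below and above 1. They are independent.

Using $\int_0^\infty(1-e^{-s/t^2})\,dt=\sqrt{\pi s}$, we find for $d\ge3$

$$E\,e^{-sY_{\lessgtr}}=\exp\Big[-\frac{2^{d-1}}{\zeta(d)}\,|\Sigma_\lessgtr|\;\overline{G^{1/2}}\,\sqrt{\pi s}\Big],\tag{20}$$

where the bar is the average over uniform phases. Since $E\,e^{-s/\xi^2}=e^{-\sqrt{2s}}$ for a standard Gaussian $\xi$, each $Y$ is distributed as a constant times $|\Sigma_\lessgtr|^2/\xi^2$.

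It remains to compute the volumes. We have $|\Sigma|=(d\gamma)^{d-1}/(d-1)!$. Forcing $j$ given coordinates above 1 shrinks the simplex by the linear factor $(1-j(1+\gamma)/d\gamma)_+$. Inclusion–exclusion then gives $|\Sigma_<|=p|\Sigma|$. As $\ln\lambda\sim\gamma T$, this proves Eq. (14), with

$$c_d=\frac\pi2\left[\frac{(2d)^{d-1}\,\overline{G^{1/2}}}{(d-1)!\,\zeta(d)}\right]^2\qquad(d\ge3).$$

For $d=2$ the volumes are halved and the weights doubled, so $c_2$ is half of this expression.

## V. Summary

The number variance of a periodic fluid is given by Eq. (8) for every control volume, with relative error $O(N^{-2})$. For aligned cubes this reduces to Eq. (12), whose leading term in two dimensions is the formula of Villamaina and Trizac. Factorization holds for all shapes that scale with the box, and for arbitrarily large spheres in two and three dimensions. For generic cubes it holds up to $l^{d-1}\sigma\sim L^d$, beyond which Eq. (15) takes over.

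The proofs cover repulsive finite range potentials obeying Eq. (4). They do not address attractive forces, power law tails or critical points. The expansion parameter in Section IV is $1/\ln L$, and we have not bounded the rate of convergence there.

## Appendix A: Complex activities in a periodic box

That mixing excludes zeros of $\Xi$ is known for lattice systems [19] and for domains of $\mathbb R^d$ [11]. We need the periodic version, and prove it by a continuous induction in the spirit of Ref. [10].

For real profiles $0\le z\le z_*$, we have $q_0\le Q\le1$, where $-\ln q_0$ is $z_*$ times the volume of the unit ball. For any profile with $\Xi[z]\neq0$,

$$\frac{\delta\ln\Xi[z]}{\delta z(v)}=Q(v|z).\tag{A1}$$

Write $z^\psi=ze^\psi$ for a complex number $\psi$. Let $\Delta(\delta)$ be the supremum of $|Q(v|z^\psi)-Q(v|z)|$ over all $v$, all real profiles $0\le z\le z_*$ on the torus, and all $|\psi|\le\delta$. Set $\Delta=\infty$ if some $\Xi[z^\psi]$ vanishes. Suppose that $\Delta(\delta)\le\epsilon\le q_0/2$.

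Let $\mathcal B$ be the ball of radius $\ell$ around $v$, with $2\le\ell\le L/4$, and let $W$ be the surrounding shell of unit thickness. The normalized complex weight for finding exactly the particles $X=(x_1,\dots,x_n)$ in $W$ is

$$P_\psi(dX)=\frac{\Xi[z^\psi1_{W^c}]}{\Xi[z^\psi]}\,\frac{e^{-U(X)}}{n!}\prod_{j=1}^nz^\psi(x_j)\,Q\big(x_j\,\big|\,z^\psi_{x_1\dots x_{j-1}}1_{W^c}\big)\,dx_j ,$$

where $U$ is the energy and subscripts denote frozen particles. By Eq. (A1), the logarithm of the first factor is an integral of values of $Q$ over $W$. Hence $P_\psi=e^\Theta P_0$ with $|\Theta|\le C(\epsilon+\delta)(|W|+n)$.

Under $P_0$, the number $n$ is dominated by a Poisson variable of mean $z_*|W|$. The total variation therefore obeys

$$\|P_\psi-P_0\|\le C\ell^d(\epsilon+\delta)\qquad\text{if }\ell^d(\epsilon+\delta)\le1 .$$

The shell decouples $\mathcal B$ from the exterior, so

$$Q(v|z^\psi)=\int P_\psi(dX)\,Q(v|z^\psi_X1_{\mathcal B}).\tag{A2}$$

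Both $P_\psi$ and $P_0$ have total mass 1. Subtracting Eq. (A2) at $\psi=0$ thus gives

$$\begin{aligned}Q(v|z^\psi)-Q(v|z)={}&\int(P_\psi-P_0)(dX)\,\big[Q(v|z_X1_{\mathcal B})-Q(v|z1_{\mathcal B})\big]\\&+\int P_\psi(dX)\,\big[Q(v|z^\psi_X1_{\mathcal B})-Q(v|z_X1_{\mathcal B})\big].\end{aligned}$$

By Eq. (4), the first term is at most $C\ell^de^{-c\ell}(\epsilon+\delta)$. The second is at most $C_\ell\,\delta$ for small $\delta$. Indeed, partition functions in $\mathcal B$ are at least 1 at $\psi=0$, and are Lipschitz in $\psi$ with a constant that depends only on $\ell$.

Fix $\ell$ so that $C\ell^de^{-c\ell}\le1/8$, and set $\epsilon=\min(q_0,\ell^{-d})/2$. Then choose $\delta_0\le\epsilon$ so that the second term is at most $\epsilon/4$. None of these choices involves $L$. For $\delta\le\delta_0$, we have shown that $\Delta(\delta)\le\epsilon$ implies $\Delta(\delta)\le\epsilon/2$.

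In that case Eq. (A1) gives $|\Xi[z^\psi]|\ge e^{-CL^d}$. At fixed $L$, all partition functions are uniformly Lipschitz in $\psi$. So $\delta$ can be increased by a fixed step, depending on $L$, while keeping $\Delta\le\epsilon$. Starting from $\Delta(0)=0$, we reach $\delta_0$ in finitely many steps.

Therefore $\Xi[z^\psi]\ne0$ and $|Q|\le2$ for $|\psi|\le\delta_0$, for all large $L$.

## Appendix B: From the grand canonical to the canonical ensemble

**Correlations.** Take a uniform activity $z=e^\mu$, and let $\Pi(\mu)=L^{-d}\ln\Xi$. The density and the truncated pair density on the torus are

$$\Pi'=zQ(0|z),\qquad K_L(r)=z^2Q(0|z)\big[e^{-\phi(r)}Q(r|z_0)-Q(r|z)\big],$$

where $z_0$ is the profile with a particle frozen at the origin.

For real $\mu\le\ln z_*$, Eqs. (A2) and (4) show that restricting a profile to a ball of radius $\ell\le L/4$ changes $Q$ at its center by $O(e^{-c\ell})$. Hence $|K_L(r)|\le Ce^{-c|r|}$ in the box centered at the origin. Moreover, $\Pi'$ and $K_L$ differ from their bulk limits $\rho(\mu)$ and $\rho^2h$ by $O(e^{-cL})$.

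By Appendix A, these functions are analytic and bounded in a fixed complex neighborhood. So are their limits, by Vitali's theorem. The two-constants theorem then extends the exponential bounds, with a smaller $c$, to a smaller neighborhood and thus to $\mu$-derivatives. It follows that

$$s(k,\mu)=\Pi'+\int_{\rm box}K_L(r)\,e^{-ik\cdot r}dr$$

is analytic and bounded uniformly in $k$ and $L$. It equals $\rho S(k)$ up to $O(e^{-cL})$, and the same holds for its derivatives. Note that $s(0,\mu)=\Pi''$, and that $L^ds(k_n,\mu)=\langle|\tilde\rho(k_n)|^2\rangle_\mu$ for $n\ne0$.

**Independent cells.** Place $J\ge cL^d$ cubes of side 3 at mutual distances at least 1. Given the particles outside them, they are independent. Each is empty with probability $P_0\ge e^{-3^dz}$. Each holds exactly one particle with probability $P_1\ge zP_0$, since its central unit cube feels no outside particle.

Each cube thus adds at least $P_0P_1$ to the conditional variance of $\tilde\rho(k)$. This gives $s\ge c$, including at $k=0$, which is the lower bound in Eq. (5).

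The characteristic function of the number of particles in one cube has modulus at most $e^{-c\theta^2}$ for $|\theta|\le\pi$. When $|\tilde\rho|^2$ is expanded over pairs of regions, each term involves at most two cubes. With $\hat N$ the total number of particles, we obtain

$$\big|\langle e^{i\theta\hat N}\rangle_\mu\big|+\big|\langle|\tilde\rho(k)|^2e^{i\theta\hat N}\rangle_\mu\big|\le CL^{2d}e^{-c\theta^2(J-2)}.\tag{B1}$$

**Saddle point.** Choose $\mu$ so that $\Pi'(\mu)=N/L^d$. Projecting on $\hat N=N$ gives, for allowed $k\neq0$,

$$\rho S_L(k)=\frac{L^{-d}\int_{-\pi}^\pi\langle|\tilde\rho(k)|^2e^{i\theta(\hat N-N)}\rangle_\mu\,d\theta}{\int_{-\pi}^\pi\langle e^{i\theta(\hat N-N)}\rangle_\mu\,d\theta}.$$

By Eq. (B1), angles beyond a small fixed $\theta_0$ contribute exponentially little. What remains is the average of $s(k,\mu+i\theta)$ with weight

$$\exp\big\{L^d[\Pi(\mu+i\theta)-\Pi(\mu)-i\theta\Pi'(\mu)]\big\}.$$

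Laplace's method applies uniformly in $k$, because $\Pi''\ge c$ and all derivatives are bounded. Up to $O(N^{-2})$, the mean of $i\theta$ is $\Pi'''/(2L^d\Pi''^2)$, the mean of $\theta^2$ is $1/(L^d\Pi'')$, and higher powers are negligible. Hence

$$\rho S_L=s-\frac1{2L^d}\,\frac{\partial}{\partial\mu}\Big(\frac{\partial_\mu s}{\Pi''}\Big)+O(N^{-2}).$$

Up to exponentially small errors, we may substitute $s=\rho S(k)$, $\Pi''=\rho S(0)$ and $\partial_\mu=\rho S(0)\,\partial_\rho$. This gives Eq. (5).

## Appendix C: Poisson statistics of the small denominators

The set of $(y,t)$ with $t>0$ and distinct $y_i$ splits into sectors, one for each ordering of the $y_i$. For $d=2$ only one sector is kept. A test function $f$ is continuous and nonnegative, with compact support in this set. We write $Z_f$ for its sum over the points of all lines, and $\nu(f)$ for its integral. The symbol $f^+$ denotes a test function equal to 1 on a sufficiently large compact set. Limits are taken as $T\to\infty$. We must show that

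$$E\,e^{-Z_f}\to\exp[-\nu(1-e^{-f})].\tag{C1}$$

We use the following known results [20]. Let $\Gamma$ be a lattice of unit covolume, drawn from the invariant probability measure. The number of its primitive vectors in a bounded Borel set $\mathcal U$ has mean $|\mathcal U|/\zeta(d)$ and variance at most $C|\mathcal U|$. For $d\ge3$, the mean number of primitive pairs $u\ne\pm u'$ in $\mathcal U\times\mathcal U'$ is $|\mathcal U||\mathcal U'|/\zeta(d)^2$.

### 1. One sector

We thicken the rotation, a device familiar from Ref. [21]. Let $B$ be a random upper triangular matrix with positive diagonal, unit determinant and a smooth compactly supported density. By the QR decomposition, the lattice $\Gamma=B\Omega\mathbb Z^d$ has a bounded density with respect to the invariant measure.

On a compact subset of the sector $y_1>\dots>y_d$, we have $(Bu)_i=B_{ii}u_i[1+O(e^{-cT})]$. So $B$ and $B^{-1}$ move $(y,t)$ by $o(1)$. The same is true of $B^{-\top}$ in the opposite sector. Other sectors are handled by permuting the coordinates.

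For $f$ supported in one sector, it follows that $|Z_f(\Omega)-Z_f(B\Omega)|\le o(1)Z_{f^+}(B\Omega)$. We apply the variance bound to the level sets of $f$ and use Minkowski's inequality. Summing over sectors gives

$$\limsup\|Z_f-\nu(f)\|_{L^2}\le C\,(\max f)\,\nu(\operatorname{supp}f)^{1/2},\tag{C2}$$

with $C$ depending only on $d$.

### 2. Decoupling of scales

Let $R_s$ be the rotation by an angle $s$ in the $(i,j)$ plane, and fix $\tau_0\ge0$. Call a $T$-dependent function $F(\Omega)\in[0,1]$ *slow* if

$$E|F(R_s\Omega)-F(\Omega)|\to0\quad\text{uniformly for }|s|\le e^{-\tau_0T}.$$

Suppose that a test function $f'$ is supported where $|y_i-y_j|<\tau_0$. There, such rotations change $u_i$ and $u_j$ by a relative amount $o(1)$. Hence $Z_{f'}$ changes by at most $o(1)Z_{f'^+}$, and both $e^{-Z_{f'}}$ and $\min(1,Z_{f'})$ are slow.

We claim that if $F$ is slow and $f$ is supported where $|y_i-y_j|>\tau_0$, then

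$$E[FZ_f]-\nu(f)\,E[F]\to0.\tag{C3}$$

We may assume that $f$ lives in one sector, with $y_i-y_j\ge\tau_0+\epsilon$. By Eq. (C2) and the Cauchy–Schwarz inequality, we may replace $F$ by its average over $R_s$ with $0\le s\le e^{-\tau_0T}$. After this replacement, $s\mapsto F(R_s\Omega)$ has Lipschitz constant at most $2e^{\tau_0T}$.

Fix a large $M$ and set $f_M(y,t)=f(y,t/M)/M$. By invariance of the law of $\Omega$,

$$E[F(Z_f-Z_{f_M})]=E\sum_n\int_0^{2\pi}\frac{ds}{2\pi}\,F(R_s\Omega)\,(f-f_M)(R_s\Omega n).$$

For each $n$, the integrand vanishes except within $O(e^{-(\tau_0+\epsilon)T})$ of the two angles $s_0$ at which $u_j=0$. On either side of $s_0$, consider the arc on which $t$ spans the support of $f-f_M$. If the integrand is not identically zero on this arc, then along it:

- $F$ and $y$ are constant up to $o(1)$;
- $dt/ds$ is constant up to a factor $1+o(1)$.

Since $\int(f-f_M)\,dt=0$ for every $y$, the integral over $s$ is bounded by $o(1)\int f^+ds$. The whole expression is thus $o(1)\,EZ_{f^+}=o(1)$.

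Finally, $\nu(f_M)=\nu(f)$, and Eq. (C2) gives $\limsup\|Z_{f_M}-\nu(f)\|_{L^2}=O(M^{-1/2})$. Letting $M\to\infty$ proves Eq. (C3). The choice $F=1$ shows in particular that $EZ_f\to\nu(f)$.

### 3. Pairs of points

Cover a fixed compact set by cells, each the product of a cube of small side $\eta$ in $y$ and a fixed compact interval of $t>0$. We claim that for any two cells, equal or not,

$$\limsup\ \mathrm{Prob}(\text{one point in the first, another in the second})\le C\eta^{2d-2},\tag{C4}$$

with $C$ independent of $\eta$. There are three cases.

*Same sector, $d\ge3$.* Apply the pair formula to $B\Omega\mathbb Z^d$, with slightly enlarged cells.

*Sectors neither equal nor opposite.* The distances $|y_i-y_j|$ determine $y$ up to sign. By compactness, for small $\eta$ there is a pair $(i,j)$ for which $|y_i-y_j|$ is below some $\tau_0$ on one cell and above it on the other. Apply Eq. (C3) with $F=\min(1,Z_{f'})$, where $f'$ and $f$ majorize the indicators of the two cells and have integrals $O(\eta^{d-1})$.

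*Opposite sectors, or $d=2$.* For $d=2$, first turn the second vector by a right angle. It then lies in the opposite sector, and is not orthogonal to the first.

Apply $B$ to the first vector and $B^{-\top}$ to the second. We obtain a primitive $u\in\Gamma$ and a nonzero $u'$ in the dual lattice, both in slightly enlarged cells. For $d=2$ we also have $u\cdot u'\ne0$. At the cost of a constant factor, we may give $\Gamma$ the invariant measure.

Now condition on $u$, by unfolding the sum over $u$ as in Siegel's formula (Ref. [22] gives general formulas of this type). The dual lattice is a stack of layers $u\cdot u'=m\in\mathbb Z$. A layer with $m\ne0$ is uniformly shifted. For $d\ge3$, the layer $m=0$ is an invariant random lattice of dimension $d-1$, to which Siegel's formula applies.

Let $\mathcal U$ be a centered coordinate box with half sides $\beta_i$. The mean number of nonzero points of layer $m$ in $\mathcal U$ is then $|\mathcal U|\varpi(m)$, where $\varpi$ is the density of $u\cdot u'$ for $u'$ uniform in $\mathcal U$. This density is a convolution of centered uniform densities, so it is even and unimodal. Therefore

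$$\sum_{m\ne0}\varpi(m)\le1,\qquad\varpi(0)\le\frac1{2\max_i\beta_i|u_i|}.$$

Put $\kappa=T^{1-d}$. The second cell is covered by $O((\eta T)^{d-1})$ such boxes, with $\beta_i=C\kappa^{1/d}e^{\alpha_i}$ for integers $\alpha_i$ of zero sum. Each box has volume $O(\kappa)$. The layers $m\ne0$ thus contribute $O(\eta^{d-1})$.

Since $|u_i|\ge c\kappa^{1/d}e^{Ty_i}$, the layer $m=0$ contributes at most

$$C\kappa^{1-2/d}\sum_\alpha e^{-\max_i(\alpha_i+Ty_i)}\le C\kappa^{1-2/d}.$$

The sum is bounded because a vector $x$ of zero sum has $\max_ix_i\ge\max_i|x_i|/(d-1)$. This contribution tends to zero for $d\ge3$, and is absent for $d=2$. Multiplying by the mean number $O(\eta^{d-1})$ of vectors $u$ proves Eq. (C4).

### 4. Conclusion

Let $\tau(y)=\max_iy_i-\min_iy_i$. Call a *tie* the event that two points in $\operatorname{supp}f$ have values of $\tau$ within $\eta$ of each other. Only $O(\eta^{3-2d})$ pairs of cells allow a tie. By Eq. (C4), its limiting probability is $O(\eta)$.

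Choose test functions $f_m\le f$, supported in $m\eta<\tau<(m+1)\eta$, with $\nu(f-\sum_mf_m)\le\eta$. Set $\psi_m=1-e^{-f_m}$ and $F_m=\exp(-\sum_{m'<m}Z_{f_{m'}})$. Then

$$F_{m+1}=F_m(1-Z_{\psi_m})+e_m,\qquad0\le e_m\le Z_{\psi_m}1_{\rm tie}.$$

By the Cauchy–Schwarz inequality and Eq. (C2), $\limsup\sum_mEe_m=O(\eta^{1/2})$.

The function $F_m$ is slow in every coordinate plane, with $\tau_0=m\eta$. In each sector, $\tau=y_i-y_j$ for a definite pair $(i,j)$. Equation (C3) therefore gives

$$EF_{m+1}=[1-\nu(\psi_m)]\,EF_m+Ee_m+o(1).$$

There are $O(1/\eta)$ steps, and each $\nu(\psi_m)$ is $O(\eta)$. Iterating, and letting $T\to\infty$ and then $\eta\to0$, yields Eq. (C1).

## Appendix D: The remaining modes

Set $\Lambda=L^\gamma$ and $\tilde t=T^{d-1}\prod_i\max(|u_i|,1/\Lambda)$. In $w_{mn}$, bound the factor with the largest $|u_i|$ by $1/(mu_i)^2$, and the others by $\min(4\Lambda^2,u_i^{-2})$. The weight of a line, divided by $T^{2d-2}$, is then at most $C\tilde t^{-2}$.

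Let $\mathcal K=\mathcal Y\times[1/M,M]$, with $\mathcal Y\subset\Sigma$ compact. For $d=2$ we restore both sectors here. Let $\mathcal W$ be the total weight of the lines outside $\mathcal K$, divided by $T^{2d-2}$. Then

$$E\min(1,\mathcal W)\le C\,E\sum_{n\neq0}\Psi(\Omega n),\qquad\Psi=\min(1,\tilde t^{-2})\,1_{(y,t)\notin\mathcal K}.$$

For any $\Psi\ge0$,

$$E\sum_{n\ne0}\Psi(\Omega n)\le C\int_{|u|\ge1/2}\ \sup_{1\le s\le2}\Psi(su)\,du .$$

To see this, bound the mean of $\Psi$ on the sphere of radius $|n|$ by the mean of the supremum on the sphere of radius $r\in[|n|/2,|n|]$. Average over $r$ with weight $dr/r$, and note that at most $Cr^d$ vectors have $r\le|n|\le2r$.

Dilation leaves $y$ unchanged and increases $\tilde t$. The supremum is therefore at most $\min(1,\tilde t^{-2})$ times the indicator of the complement of $\mathcal K'=\mathcal Y\times[1/M,2^{-d}M]$. We split the integral into two parts.

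First suppose that all $|u_i|\ge1/\Lambda$, so that $\tilde t=t$. At fixed $t$, the variable $y$ ranges over a simplex of volume at most $C[1+(\ln t)_+]^{d-1}$, which tends to $\Sigma$. By dominated convergence, this part tends to

$$2^d\int_{\Sigma\times(0,\infty)\setminus\mathcal K'}\min(1,t^{-2})\,dy\,dt .$$

This is arbitrarily small once $M$ is large and $\mathcal Y$ nearly fills $\Sigma$.

Next suppose that exactly $j$ coordinates are below $1/\Lambda$, where $1\le j\le d-1$. Integrate over these coordinates, and use logarithmic variables for the others. The result is at most

$$CT^{1-d}\int_0^\infty\min(1,\tilde t^{-2})\,[T+(\ln\tilde t)_+]^{d-j-1}\,d\tilde t=O(T^{-j}).$$

Hence $\mathcal W$ tends to zero in probability in the order of limits stated in Section IV B.
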